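\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\QS}{\mathrm{QS}}
\newcommand{\LWQSym}{\mathrm{LWQSym}}
\newcommand{\RenQSym}{\mathrm{RenQSym}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\wvec}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\name}[1]{\textbf{#1}}

\begin{document}

\title{Renormalized quasisymmetric functions and truncated sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
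Guo, Yu and Zhang used Connes--Kreimer renormalization to attach a power series to
every weak composition, and proved that these series realize the quasi-shuffle algebra
of weak compositions. We give a short proof of their theorem. When the parameter $t$
of their construction is set to $-N-\frac12$ and only $N$ variables are kept, the
renormalized series becomes the ordinary monomial sum in $N$ variables. This follows
from the uniqueness of the Birkhoff factorization, after cutting the range of summation
at $N$. The independence of the direction and the quasi-shuffle relation are immediate
consequences. So is a closed formula by binomial coefficients, from which the basis
theorem is read off.
\end{abstract}

\subjclass[2020]{05E05, 16T05, 17B38, 81T15}
\keywords{quasisymmetric function, weak composition, renormalization, Birkhoff
factorization, quasi-shuffle, truncated sum}

\maketitle
\tableofcontents

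\section{Introduction}

This paper gives a short proof of the main theorem of Guo, Yu and Zhang~\cite{GYZ} on
renormalized quasisymmetric functions. The proof shows that these functions interpolate
finite sums, and thereby also computes them in closed form.

\subsection{Weak compositions and renormalized quasisymmetric functions}

A \name{weak composition} is a finite sequence $\alpha=(\alpha_1,\dots,\alpha_k)$ of
nonnegative integers. It is a \name{composition} if all its entries are positive, and
is \name{left weak} if it does not end in $0$. In the left weak case, the sum
\begin{equation}\label{eq:M}
M_\alpha:=\sum_{0<i_1<\cdots<i_k}x_{i_1}^{\alpha_1}\cdots x_{i_k}^{\alpha_k}
\end{equation}
is a power series in $X=\{x_1,x_2,\dots\}$, with $M_\emptyset=1$. For compositions
these are the monomial quasisymmetric functions of Gessel~\cite{Ge}. The left weak ones
were studied in~\cite{YGZ}, and their span is denoted by $\LWQSym$.

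The sum diverges when $\alpha$ ends in $0$. One remedy is to let the exponents lie in
another semigroup~\cite{GTY,GGP}. The remedy of~\cite{GYZ} stays with ordinary power
series. One chooses a composition $\beta$ of length $k$, called the \name{direction},
and forms the \name{regularization}
\begin{equation}\label{eq:phi}
\phi\wvec{\alpha}{\beta}:=\sum_{0<i_1<\cdots<i_k}\ \prod_{p=1}^k
x_{i_p}^{\alpha_p}e^{(i_p+t)\beta_pz},\qquad \operatorname{Re}z<0.
\end{equation}
This is expanded as a Laurent series in $z$. The Algebraic Birkhoff Factorization then
produces a regular part $\phi_+$, and one puts $Z:=\phi_+|_{z=0}$. Finally, if $\alpha$
ends in exactly $s$ zeros, one takes the average
\begin{equation}\label{eq:avg}
\overline Z\wvec{\alpha}{\beta}:=\frac1{s!}\sum_{\sigma\in\mathfrak S_s}
Z\wvec{\alpha}{\beta^\sigma},
\end{equation}
where $\beta^\sigma$ is $\beta$ with its last $s$ entries permuted by $\sigma$. The
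following statement collects Lemma~4.7 and Theorems~4.8, 5.1, 5.7 and~5.11
of~\cite{GYZ}.

\begin{theorem}[Guo--Yu--Zhang]\label{thm:main}
\leavevmode
\begin{enumerate}[\rm(a)]
\item The average $R_\alpha:=\overline Z\wvec{\alpha}{\beta}$ does not depend on
$\beta$. In particular, $R_\alpha=Z\wvec{\alpha}{\beta}$ whenever the last $s$ entries
of $\beta$ are equal, as they are for $\beta=(\delta,\dots,\delta)$ and for
$\beta=(\alpha_1+\delta,\dots,\alpha_k+\delta)$ with $\delta\geq1$.
\item If $\alpha$ is left weak, then $R_\alpha=M_\alpha$.
\item For all weak compositions $\alpha,\gamma$, the quasi-shuffle relation
$R_\alpha R_\gamma=R_{\alpha*\gamma}$ holds, with $R$ extended linearly.
\item The $R_\alpha$ form a basis of $\LWQSym[t]$.
\end{enumerate}
Thus the span $\RenQSym$ of the $R_\alpha$ equals $\LWQSym[t]$, and
$\alpha\mapsto R_\alpha$ is an isomorphism onto it from the quasi-shuffle algebra of
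weak compositions.
\end{theorem}

The $R_\alpha$ are the \name{renormalized monomial quasisymmetric functions}. They are
written $M_\alpha$ in~\cite{GYZ}.

\subsection{The approach of truncation}

For every weak composition $\alpha$ and every $N\geq0$, the \name{truncated sum}
\[
M_\alpha^{[N]}:=\sum_{0<i_1<\cdots<i_k\leq N}x_{i_1}^{\alpha_1}\cdots x_{i_k}^{\alpha_k}
\]
is a polynomial. Let $\ev_N$ be the substitution
\begin{equation}\label{eq:ev}
\ev_N:\qquad t\mapsto -N-\tfrac12,\qquad x_i\mapsto0\quad\text{for } i>N.
\end{equation}
We derive all of Theorem~\ref{thm:main} from the single identity
\begin{equation}\label{eq:key}
\ev_N\Big(\overline Z\wvec{\alpha}{\beta}\Big)=M_\alpha^{[N]}.
\end{equation}
The reason for it is as follows. Under $\ev_N$, the indices $i\leq N$ in
Eq.~\eqref{eq:phi} form a finite sum, which has no pole and so passes unchanged through
the Birkhoff factorization. The indices $i>N$ form a tail that does not depend on $N$.
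In length one the tail is an odd function of $z$, so its renormalized value is zero.
This forces the averaged tail to vanish in every positive length.

The original proof, the only one known to us, treats the parts of the theorem
separately. It obtains (a) by an induction on the number of final zeros and (c) by three
further inductions. For (d) it expands $\phi$ with Bernoulli numbers, introduces
Stirling quasisymmetric functions and generalized Stirling numbers, and finishes with a
triangularity argument. Here (a) and (c) hold because they hold for $M_\alpha^{[N]}$,
while (b) and (d) are visible in the resulting closed formula. We take the definitions
from~\cite{GYZ} but use none of its results. The proof quotes only the Hopf algebra
structure of quasi-shuffle algebras and the Birkhoff factorization, both of which are
already needed to set up the construction.

The ingredients have the following antecedents.
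\begin{enumerate}
\item Truncated sums underlie Rota's standard Baxter algebra~\cite{Ro} and the harmonic
regularization of multiple zeta values~\cite{IKZ}. See also~\cite{MP} for cut-off nested
sums and~\cite{CH} for truncated multiple zeta values.
\item Cutting a nested sum at $N$ is the discrete form of Chen's identity~\cite{Ch}.
Comparing two renormalizations by convolution with a character is the point of view
of~\cite{EMSZ}.
\item The recursion~\eqref{eq:sym} for symmetrized words goes back to Hoffman's work on
symmetric sums~\cite{Ho92}; see~\cite{HM} for a recent account. It is the all-zero case
of the expansion in the proof of~\cite[Lemma~4.7]{GYZ}, and is the only case we need.
\item For left weak compositions, the closed formula~\eqref{eq:closed} and the linear
independence are in~\cite{YGZ}.
\end{enumerate}
Our contribution is the identity~\eqref{eq:key} and the deduction of the theorem from it.

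\subsection{Outline of the paper}

Section~\ref{sec:back} recalls the algebraic setting. Section~\ref{sec:reg} checks that
the regularization is well defined and cuts it at $N$. Section~\ref{sec:ren} proves
Eq.~\eqref{eq:key} (Theorem~\ref{thm:trunc}), and Section~\ref{sec:prop} deduces
Theorem~\ref{thm:main}.

\smallskip
\noindent\textbf{Convention.}
The base ring $\bfk$ is any commutative ring containing $\QQ$. We write
$\NN=\{0,1,\dots\}$, $\PP=\{1,2,\dots\}$ and $A:=\bfk[[X]][t]$. Each $\ev_N$ is an
algebra endomorphism of $A$, and acts on Laurent series in $A((z))$ coefficientwise.
A factor $x_i^0$ equals $1$, also after a substitution.

\section{Quasi-shuffle algebras and Algebraic Birkhoff Factorization}\label{sec:back}

This section fixes the notation and states the background results.

\subsection{Quasi-shuffle algebras and nested sums}

Let $E$ be a commutative semigroup. The \name{quasi-shuffle algebra} $\QS(E)$ is the
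free module on the words in $E$, with the empty word $\emptyset$ as unit and with product
\begin{equation}\label{eq:qsh}
au*bv=a(u*bv)+b(au*v)+(a+b)(u*v)
\end{equation}
for letters $a,b$ and words $u,v$. With the deconcatenation coproduct it is a connected
filtered Hopf algebra~\cite{Ho00,GZ}. A \name{character} is a unital algebra
homomorphism from $\QS(E)$ to a commutative algebra. The \name{convolution} of two
linear maps into such an algebra is the associative product
\[
(f\star g)(w):=\sum_{w=uv}f(u)g(v).
\]

We use $\QS(\NN)$, whose words are the weak compositions, and $H:=\QS(\NN\times\PP)$.
A word of $H$ is written $\wvec{\alpha}{\beta}$, its letters being the columns. The next
fact is standard.

\begin{lemma}\label{lem:nested}
Let $f_1,\dots,f_N$ be maps from $E$ to a commutative algebra with
$f_i(a+b)=f_i(a)f_i(b)$. Then
$a_1\cdots a_k\mapsto\sum_{0<i_1<\cdots<i_k\leq N}f_{i_1}(a_1)\cdots f_{i_k}(a_k)$
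is a character.
\end{lemma}

\begin{proof}
Let $G_m$ be the same sum with all indices larger than $m$, so that $G_m(\emptyset)=1$
and $G_m(au)=\sum_{m<i\leq N}f_i(a)G_i(u)$. Comparing the first indices of the two
factors gives
\[
G_m(au)G_m(bv)=\sum_{m<i\leq N}\big(f_i(a)G_i(u)G_i(bv)+f_i(b)G_i(au)G_i(v)
+f_i(a+b)G_i(u)G_i(v)\big).
\]
By induction on the total length and Eq.~\eqref{eq:qsh}, this is $G_m(au*bv)$.
Now take $m=0$.
\end{proof}

\subsection{Algebraic Birkhoff Factorization}

Let $P$ be the projection of $A((z))$ onto $z^{-1}A[z^{-1}]$ along $A[[z]]$. We state
the factorization with the order of the factors used in~\cite{GYZ}.

\begin{theorem}[\cite{CK,Man}]\label{thm:abf}
For a character $\chi:H\to A((z))$, there is a unique pair of linear maps
$\chi_\pm:H\to A((z))$ with $\chi_\pm(\emptyset)=1$ such that
\begin{equation}\label{eq:abf}
\chi_+=\chi\star\chi_-,\qquad \chi_+(w)\in A[[z]],\qquad
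\chi_-(w)\in z^{-1}A[z^{-1}]\quad\text{for all words } w\neq\emptyset.
\end{equation}
Both $\chi_+$ and $\chi_-$ are characters.
\end{theorem}

We call $(\chi_+,\chi_-)$ the \name{Birkhoff pair} of $\chi$. It is unique because
Eq.~\eqref{eq:abf} forces the recursion
\begin{equation}\label{eq:rec}
\chi_-(w)=-P\Big(\sum_{w=uv,\ u\neq\emptyset}\chi(u)\chi_-(v)\Big),\qquad w\neq\emptyset.
\end{equation}

\section{Regularization and its truncation}\label{sec:reg}

We first make sense of Eq.~\eqref{eq:phi}, and then separate its indices $i\leq N$ from
its indices $i>N$. The computations take place over $\QQ$ and extend to $\bfk$.

\begin{prop}\label{pp:reg}
Expansion of Eq.~\eqref{eq:phi} at $z=0$ defines a character $\phi:H\to A((z))$.
\end{prop}

\begin{proof}
For any real $t$ and $\operatorname{Re}z<0$, the coefficient of each monomial in $X$
converges absolutely, by comparison with a product of geometric series. Let $\alpha_j$
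be the last positive entry of $\alpha$, with $j=0$ if there is none. Put $i_0=0$ and
$B_p=\beta_p+\cdots+\beta_k$, with $B_{k+1}=0$. Summing over the differences
$i_p-i_{p-1}\geq1$ for $p>j$ gives
\begin{equation}\label{eq:geom}
\phi\wvec{\alpha}{\beta}=e^{tB_1z}\prod_{p=j+1}^k\frac{e^{B_pz}}{1-e^{B_pz}}
\sum_{0<i_1<\cdots<i_j}x_{i_1}^{\alpha_1}\cdots x_{i_j}^{\alpha_j}\,
e^{(i_1\beta_1+\cdots+i_j\beta_j+i_jB_{j+1})z}.
\end{equation}
A monomial in $X$ determines $i_j$, so it occurs in only finitely many terms of the last
sum. The three factors therefore expand in $\QQ[t][[z]]$, $\QQ((z))$ and
$\QQ[[X]][[z]]$, and their product lies in $A((z))$.

Lemma~\ref{lem:nested} with $f_i\wvec ab=x_i^ae^{(i+t)bz}$ and $N\to\infty$ shows that
the convergent series satisfy the quasi-shuffle relation. By Eq.~\eqref{eq:geom}, the
coefficient of each monomial is meromorphic in $z$, with Laurent coefficients polynomial
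in $t$. So the relation passes to the expansions.
\end{proof}

Define
\[
\psi:=\ev_0\circ\phi,\qquad
F_N\wvec{\alpha}{\beta}:=\sum_{0<i_1<\cdots<i_k\leq N}\ \prod_{p=1}^k
x_{i_p}^{\alpha_p}e^{(i_p-N-\frac12)\beta_pz}.
\]
The second sum is finite. Hence $F_N$ takes its values in $A[[z]]$, and
\begin{equation}\label{eq:F0}
F_N\wvec{\alpha}{\beta}\Big|_{z=0}=M_\alpha^{[N]}.
\end{equation}

\begin{prop}\label{pp:cut}
For every $N\geq0$, we have $\ev_N\circ\phi=F_N\star\psi$.
\end{prop}

\begin{proof}
Apply $\ev_N$ to the convergent series~\eqref{eq:phi}, and sort the terms by the number
$q$ of indices that are at most $N$. These $q$ indices give the value of $F_N$ on the
first $q$ letters. Write each remaining index as $i=N+i'$ with $i'\geq1$. Then $x_i$ is
set to $0$ and $i+t$ becomes $i'-\frac12$, just as under $\ev_0$ for the index $i'$.
So the remaining indices give the value of $\psi$ on the remaining letters. As before,
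the identity passes to the Laurent expansions.
\end{proof}

\section{Renormalization and truncated sums}\label{sec:ren}

Let $(\phi_+,\phi_-)$ be the Birkhoff pair of $\phi$ and let $Z=\phi_+|_{z=0}:H\to A$.
Since $\ev_N$ acts on coefficients, it preserves the conditions~\eqref{eq:abf}. Thus
\begin{equation}\label{eq:funct}
(\ev_N\circ\phi)_\pm=\ev_N\circ\phi_\pm .
\end{equation}

\subsection{The renormalized tail}

Consider the character
\[
\zeta:=\ev_0\circ Z=\psi_+|_{z=0}:H\to\bfk.
\]

\begin{lemma}\label{lem:tail}
\leavevmode
\begin{enumerate}[\rm(a)]
\item If $\alpha$ has a positive entry, then $\zeta\wvec{\alpha}{\beta}=0$.
\item For $m\geq1$ and $b_1,\dots,b_m\in\PP$, the character $\zeta$ vanishes on
\[
T(b_1,\dots,b_m):=\sum_{\sigma\in\mathfrak S_m}
\wvec{0,\ \dots,\ 0}{b_{\sigma(1)},\dots,b_{\sigma(m)}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Call a word \emph{positive} if its upper row has a positive entry. Then $\psi$
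vanishes on positive words, since $\ev_0$ sets every $x_i$ to $0$. If $uv$ is positive,
then so is $u$ or $v$. Hence $\psi_-$ vanishes on positive words, by Eq.~\eqref{eq:rec}
and induction on the length, and so does $\psi_+=\psi\star\psi_-$.

(b) For one letter, $\zeta\wvec0b$ is the constant term of
\[
\psi\wvec0b=\sum_{i\geq1}e^{(i-\frac12)bz}=\frac1{e^{-bz/2}-e^{bz/2}}.
\]
This function is odd, so $\zeta\wvec0b=0$, which is the case $m=1$. Multiplying a word
by a letter either inserts the letter or adds it to an existing one. Therefore
\begin{equation}\label{eq:sym}
T(b_1,\dots,b_m)*\wvec0b=T(b_1,\dots,b_m,b)+\sum_{p=1}^mT(b_1,\dots,b_p+b,\dots,b_m).
\end{equation}
By induction on $m$, the character $\zeta$ vanishes on the left side and on the last
sum. So it vanishes on $T(b_1,\dots,b_m,b)$.
\end{proof}

\subsection{The truncation identity}

We now prove Eq.~\eqref{eq:key}.

\begin{theorem}\label{thm:trunc}
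For every word $\wvec{\alpha}{\beta}$ of $H$ and every $N\geq0$, we have
$\ev_N\big(\overline Z\wvec{\alpha}{\beta}\big)=M_\alpha^{[N]}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{pp:cut},
\[
(\ev_N\circ\phi)\star\psi_-=F_N\star\psi\star\psi_-=F_N\star\psi_+,
\]
and the right side takes its values in $A[[z]]$. So $(F_N\star\psi_+,\psi_-)$ is the
Birkhoff pair of $\ev_N\circ\phi$, and Eq.~\eqref{eq:funct} gives
$\ev_N\circ\phi_+=F_N\star\psi_+$. Put $z=0$ and use Eq.~\eqref{eq:F0}:
\begin{equation}\label{eq:Zcut}
\ev_N\Big(Z\wvec{\alpha}{\beta}\Big)=\sum_{m=0}^k
M^{[N]}_{(\alpha_1,\dots,\alpha_{k-m})}\
\zeta\wvec{\alpha_{k-m+1},\dots,\alpha_k}{\beta_{k-m+1},\dots,\beta_k}.
\end{equation}
Let $\alpha$ end in exactly $s$ zeros, and average over the permutations of the last $s$
entries of $\beta$. The first factor of each term does not involve $\beta$. The terms
with $m>s$ vanish by Lemma~\ref{lem:tail}(a). For $1\leq m\leq s$, group together the
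permutations that differ only in the order of the last $m$ entries. Each group
contributes zero by Lemma~\ref{lem:tail}(b). What remains is the term with $m=0$, which
is $M_\alpha^{[N]}$.
\end{proof}

\section{Properties of renormalized quasisymmetric functions}\label{sec:prop}

In this section we deduce Theorem~\ref{thm:main}. The passage from the truncations back
to $A$ is provided by the following observation.

\begin{lemma}\label{lem:sep}
If $f\in A$ and $\ev_N(f)=0$ for all $N\geq0$, then $f=0$.
\end{lemma}

\begin{proof}
The coefficient in $f$ of a monomial in $x_1,\dots,x_n$ is a polynomial in $t$ that
vanishes at $-N-\frac12$ for all $N\geq n$. It is zero, since a Vandermonde determinant
of distinct rational numbers is invertible in $\bfk$.
\end{proof}

\subsection{Independence of the direction and the quasi-shuffle relation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(a)} and {\rm(c)}]
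By Theorem~\ref{thm:trunc} and Lemma~\ref{lem:sep}, the average
$\overline Z\wvec{\alpha}{\beta}$ is the unique element $R_\alpha\in A$ with
$\ev_N(R_\alpha)=M_\alpha^{[N]}$ for all $N$. This description does not involve $\beta$.
When the last $s$ entries of $\beta$ are equal, all terms in Eq.~\eqref{eq:avg} coincide.
This proves (a).

By Lemma~\ref{lem:nested} with $f_i(a)=x_i^a$, the map $\alpha\mapsto M_\alpha^{[N]}$ is
a character of $\QS(\NN)$. So every $\ev_N$ annihilates
$R_\alpha R_\gamma-R_{\alpha*\gamma}$, and (c) follows from Lemma~\ref{lem:sep}.
\end{proof}

\subsection{A closed formula and the basis theorem}

Put $\nu:=-t-\frac12$, so that $\ev_N(\nu)=N$. Writing $0^m$ for a string of $m$ zeros,
every weak composition has a unique expression
\[
\alpha=(0^{m_1},a_1,\dots,0^{m_r},a_r,0^s),\qquad
a_1,\dots,a_r\in\PP,\quad r,m_1,\dots,m_r,s\in\NN.
\]

\begin{prop}\label{pp:closed}
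With $n_0=0$, we have
\begin{equation}\label{eq:closed}
R_\alpha=\sum_{0<n_1<\cdots<n_r}\binom{\nu-n_r}{s}
\prod_{p=1}^r\binom{n_p-n_{p-1}-1}{m_p}x_{n_p}^{a_p}.
\end{equation}
\end{prop}

\begin{proof}
In $M_\alpha^{[N]}$, fix the indices $n_1<\cdots<n_r\leq N$ that carry the positive
exponents. It remains to choose $m_p$ indices strictly between $n_{p-1}$ and $n_p$ for
each $p$, and $s$ indices among $n_r+1,\dots,N$. Hence $M_\alpha^{[N]}$ is the image
under $\ev_N$ of the right side of Eq.~\eqref{eq:closed}. That side has degree at most
$s$ in $t$, so it lies in $A$, and Lemma~\ref{lem:sep} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(b)} and {\rm(d)}]
When $s=0$, the same count without the bound $N$ shows that the right side of
Eq.~\eqref{eq:closed} is $M_\alpha$. This proves (b).

For a composition $a=(a_1,\dots,a_r)$, define the $\bfk[t]$-linear map
\[
L_a:\bfk[y_1,\dots,y_r,t]\to A,\qquad
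f\mapsto\sum_{0<n_1<\cdots<n_r}f(n_1,\dots,n_r,t)\,x_{n_1}^{a_1}\cdots x_{n_r}^{a_r}.
\]
Put $y_0=0$ and $g_p=y_p-y_{p-1}-1$. As $(y_1,\dots,y_r)$ runs through the increasing
sequences in $\PP$, the vector $(g_1,\dots,g_r)$ runs through all of $\NN^r$. A
polynomial vanishing on $\NN^r$ is zero, so $L_a$ is injective. Moreover, the images for
distinct $a$ involve disjoint sets of monomials in $X$, so their sum is direct.

The passage from $(y_1,\dots,y_r,t)$ to $(g_1,\dots,g_r,\nu-y_r)$ is an invertible
affine change of variables. Hence the products
\begin{equation}\label{eq:binom}
\binom{g_1}{m_1}\cdots\binom{g_r}{m_r}\binom{\nu-y_r}{s},\qquad m_1,\dots,m_r,s\in\NN,
\end{equation}
form a basis of $\bfk[y_1,\dots,y_r,t]$, and those with $s=0$ form a basis of
$\bfk[y_1,\dots,y_r]$. By Proposition~\ref{pp:closed}, the map $L_a$ sends the
product~\eqref{eq:binom} to $R_\alpha$. Together with (b), the case $s=0$ gives
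\[
\LWQSym=\bigoplus_aL_a\big(\bfk[y_1,\dots,y_r]\big),
\]
and the general case shows that the $R_\alpha$ form a basis of
\[
\bigoplus_aL_a\big(\bfk[y_1,\dots,y_r,t]\big)=\LWQSym[t].
\]
This proves (d). The last assertion of the theorem follows from (c) and (d).
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\begin{exam}
For $a\in\PP$, Eq.~\eqref{eq:closed} gives $R_{0^s}=\binom{-t-1/2}{s}$ and
\begin{align*}
R_{(a,0)}&=\sum_{n\geq1}(\nu-n)x_n^a=-\big(t+\tfrac32\big)M_{(a)}-M_{(0,a)},\\
R_{(a,0,0)}&=\sum_{n\geq1}\binom{\nu-n}{2}x_n^a
=\big(\tfrac12t^2+2t+\tfrac{15}8\big)M_{(a)}+\big(t+\tfrac52\big)M_{(0,a)}+M_{(0,0,a)}.
\end{align*}
These agree with \cite[Lemma~5.9 and Example~4.10]{GYZ}, except that the coefficient
$t+\frac52$ is printed there as $t+\frac32$. The expression by Stirling functions given
in the same line of~\cite{GYZ} also yields $t+\frac52$.
\end{exam}

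\begin{remark}
Although we did not need it, the description of the range of $\phi$ in
\cite[Theorem~3.2 and Proposition~5.6]{GYZ} also follows. The Stirling functions are the
series
\[
\sum_{0<i_1<\cdots<i_j}i_1^{c_1}\cdots i_j^{c_j}\,
x_{i_1}^{\alpha_1}\cdots x_{i_j}^{\alpha_j}
\]
with $\alpha$ left weak and $c_1,\dots,c_j\in\NN$. Expand $i_1^{c_1}\cdots i_j^{c_j}$ in
the basis $\prod_p\binom{i_p-i_{p-1}-1}{m_p}$. By the count in
Proposition~\ref{pp:closed}, this basis element contributes
$M_{(0^{m_1},\alpha_1,\dots,0^{m_j},\alpha_j)}$. The choice $c_1=\cdots=c_j=0$ gives
$M_\alpha$ itself, so the Stirling functions span exactly $\LWQSym$. Expanding the
exponentials in Eq.~\eqref{eq:geom} now shows that $\phi$ takes its values in
$\LWQSym[t]((z))$, with no pole when $\alpha$ is left weak.
\end{remark}

\subsection{Hopf algebras and Rota--Baxter algebras}

The applications at the end of~\cite{GYZ} start from the isomorphism in
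Theorem~\ref{thm:main}, so they follow as they do there. Transporting deconcatenation
makes $\LWQSym[t]$ a Hopf algebra with
\[
\Delta(R_\alpha)=\sum_{q=0}^kR_{(\alpha_1,\dots,\alpha_q)}\otimes
R_{(\alpha_{q+1},\dots,\alpha_k)}.
\]
By~\cite{GK}, the algebra $\bfk[x]\otimes\QS(\NN)$ with the operator
$x^n\otimes\alpha\mapsto1\otimes(n,\alpha)$ is the free commutative unital Rota--Baxter
algebra of weight $1$ on one generator $x$. It is therefore realized as $\LWQSym[t,x]$
with the operator $x^nR_\alpha\mapsto R_{(n,\alpha)}$.

\end{document}
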